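\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHproblem}[theorem]{RH problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Inverse scattering for the Boussinesq equation]
{A short proof of the inverse scattering theorem for the Boussinesq equation with solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
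We give a short, self-contained proof of the inverse scattering theorem of Charlier and Lenells for the Boussinesq equation with solitons. We also show that decay at $x=-\infty$ is equivalent to a nondegeneracy condition on the data. This condition is missing from the original statement, but it holds for all data produced by the direct transform.
\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35C08, 35Q15, 37K15, 37K40.}

\noindent
{\small{\sc Keywords}: Boussinesq equation, solitons, Riemann--Hilbert problem, $\bar\partial$-problem.}

\section{Introduction}

The equation
\begin{equation}\label{bsq}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}
\end{equation}
goes back to Boussinesq's work of 1872 on long water waves \cite{B}. It is ill-posed but integrable: Hirota \cite{H} found its multi-solitons and Zakharov \cite{Z} its Lax pair. Deift, Tomei, and Trubowitz \cite{DTT} solved the inverse scattering problem for the equation without the term $u_{xx}$, and operators of any order with decaying coefficients were treated in \cite{BDT}. Equation \eqref{bsq} itself was handled by Charlier and Lenells, first without solitons \cite{CLmain} and then with them \cite{CL}.

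The inverse scattering theorem \cite[Theorem 2.6]{CL} says that a $1\times3$ Riemann--Hilbert (RH) problem with poles is uniquely solvable and yields a Schwartz class solution of \eqref{bsq}. Its proof replaces the poles by jumps on small circles and establishes a vanishing lemma with the help of auxiliary weights, treating the circles case by case. It relies on \cite[Section 4]{CLmain} for positivity on the unit circle, for the solution theory in Sobolev spaces with zero-sum conditions, and for the properties of $u$. We give a new proof of the whole result, which uses no lemma from either paper. The statement needs one correction.
\begin{enumerate}[$-$]
\item Theorem \ref{mainth}$(a)$ proves, under the hypotheses of \cite[Theorem 2.6]{CL}, all of its conclusions except the decay as $x\to-\infty$.
\item Theorem \ref{mainth}$(b)$ proves that decay under a further condition $(viii)$. All data coming from the direct transform satisfy $(viii)$.
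\item Proposition \ref{necprop} shows that the decay fails whenever $(viii)$ fails, and gives an example.
\end{enumerate}
Thus \cite[Theorem 2.6]{CL} is not correct as printed, and we prove it for exactly those data for which its conclusion is true. The direct problem is not revisited.

The proof rests on two observations. First, the row vector is a single function $\psi$ of $p=(k+k^{-1})/2$, and the vanishing lemma is Cauchy's theorem for $\psi(p)\overline{\psi(\bar p)}$ in the upper half-plane. No weight is needed, breather residues cancel in pairs, and soliton residues have a sign. The same identity shows that $u$ is real. Second, one triangular substitution removes the jumps and the poles together and leaves a $\bar\partial$-equation with a compact operator. This gives existence, smoothness, and decay without singular integral operators.

Several ideas are borrowed. Vanishing lemmas for third-order operators originate in \cite{DTT}. Passing from one end of the line to the other by a diagonal factor, under a condition on minors, follows \cite{BC,BDT}, and the double zero in $(viii)$ has a counterpart for the Schr\"odinger operator \cite{DT}. The scalar nonlocal formulation and the dressing argument are those of \cite{ZM,BZ}; the reduction to one entry also appears in \cite[Appendix A]{CL} for a single breather. Our positivity argument is in the spirit of the KP-I theory \cite{Zhou}. Nonanalytic extensions of jump matrices were used for asymptotics in \cite{MM}.

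Section \ref{mainsec} states the results and Section \ref{invsec} proves Theorem \ref{mainth}. The appendix, which is not needed for that proof, establishes Proposition \ref{necprop}.

\subsection{Notation}
\begin{enumerate}[$-$]
\item $\omega=e^{2\pi i/3}$, $\lambda(p)=4p^3-3p$, and $p_j(k)=\frac12(\omega^jk+\omega^{-j}k^{-1})$ for $j=1,2,3$. The $p_j$ are the roots of $\lambda(p)=\frac12(k^3+k^{-3})$, and $p_j(1/\bar k)=\overline{p_j(k)}$. The six maps $k\mapsto\omega^jk^{\pm1}$ permute the roots in all possible ways. A vector or matrix function is \emph{equivariant} if these maps permute its indices in the same way.

\item A function $r(k)$ is also viewed as a function $r(p_1,p_2)$ of a pair of roots, and $r_{jl}=r(p_j,p_l)$. Thus $r_{12},r_{23},r_{31},r_{21},r_{13},r_{32}$ are the values of $r$ at $k,\omega k,\omega^2k,1/k,\omega/k,\omega^2/k$.

\item $\partial\D$ is the unit circle, $D_n=e^{\pi i(n-2)/3}D_2$ for $n=1,\dots,6$, and
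\[
D_2=\{|k|>1,\ |\arg k|<\tfrac\pi6\}\cup\{0<|k|<1,\ |\arg(-k)|<\tfrac\pi6\}.
\]
Each $D_n$ has an \emph{ordering} $abc$, meaning that $\im p_a>\im p_b>\im p_c$ there. The orderings of $D_1,D_2,D_3,D_5$ are $123$, $132$, $312$, $231$.

\item $\Gamma=\bigcup_n\partial D_n$, with boundaries taken in the Riemann sphere. It consists of the rays $\Gamma_j=e^{\pi i(j-1)/3}\big((0,i)\cup(-i,-i\infty)\big)$, $j=1,\dots,6$, oriented away from $0$, and the arcs $\Gamma_8=\partial D_2\cap\partial\D$, $\Gamma_7=\omega\Gamma_8$, $\Gamma_9=\omega^2\Gamma_8$, oriented with $D_2,D_4,D_6$ on the right. The \emph{vertices} are the six points where $k^6=-1$.

\item $\phi(p)=(px+p^2t)/\sqrt3$ and $\Theta=\diag(i\phi(p_j))$. The matrix units are $e_{jl}$.

\item A function on a union of arcs of $\Gamma$ is \emph{smooth} if it is $C^\infty$ on each closed arc and, where arcs meet, their Taylor series in the complex local coordinate agree. \emph{Flat} means vanishing to infinite order. Whitney's theorem \cite{W} says that a jet on a compact set which obeys Taylor's formula to all orders is the jet of a $C^\infty$ function. The arcs meet at nonzero angles, so a smooth function on $\partial D_2$ or on $[0,\tau]\times\partial D_2$ has a $C^\infty$ extension whose derivative $\bar\partial=\partial/\partial\bar k$ is flat on that set. We call it a \emph{Whitney extension}.
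\end{enumerate}

\section{Main results}\label{mainsec}

As in \cite{CL}, we work with the system
\begin{equation}\label{sys}
v_t=u_x+(u^2)_x+u_{xxx},\qquad u_t=v_x.
\end{equation}
A \emph{Schwartz class solution} on $\R\times[0,T)$ is a smooth real solution which, with all its $x$-derivatives, decays faster than any power as $|x|\to\infty$, uniformly for $t$ in compact subsets of $[0,T)$.

\subsection{Scattering data}
The data are two functions $r_1,r_2$, a set $\sZ$, and constants $c_{k_0}\in\C$ for $k_0\in\sZ$. We write
\[
\rho=r_1,\qquad \sigma=r_2,\qquad d(k)=1-r_1(k)r_1(1/k).
\]
In our notation, properties $(i)$--$(vii)$ of \cite[Theorem 2.3]{CL} are the following.
\begin{enumerate}[$(i)$]
\item $r_1$ is smooth on $\Gamma_1\cup\partial\D$, and $r_2$ is smooth on $\Gamma_4\cup\partial\D\setminus\{\pm\omega^2\}$.
\item $r_1(\pm1)=1$ and $r_2(\pm1)=-1$. The function $r_1$ is nonzero at the sixth roots of unity, and $r_2$ has simple zeros at $\pm\omega$ and simple poles at $\pm\omega^2$.
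\item $r_1$, $r_2$, and their derivatives decay rapidly as $k\to\infty$.
\item On $\partial\D$, away from the poles of the terms involved,
\begin{equation}\label{rel}
\rho_{12}+\sigma_{21}+\rho_{13}\sigma_{23}=0\qquad\text{and}\qquad
r_2=(\rho_{23}\rho_{31}-\rho_{21})/d_{23}.
\end{equation}
\item $\sigma(p,q)=\dfrac{\lambda'(p)}{\lambda'(q)}\,\overline{\rho(\bar p,\bar q)}$.
\item $\sZ$ is a finite subset of $D_2\cap\{\im p_3\ge0\}$.
\item $i(\omega^2k_0^2-\omega)c_{k_0}\ge0$ for real $k_0\in\sZ$.
\end{enumerate}
Here $\lambda'(p_1)/\lambda'(p_2)=(\omega^2-k^2)/(1-\omega^2k^2)$ is the function $\tilde r$ of \cite{CL}, and the set in $(vi)$ is its $D_{\rm reg}\cup(-1,0)\cup(1,\infty)$. We read the second formula in \eqref{rel} as including that its denominator is nonzero, so
\begin{equation}\label{dcirc}
d\ne0\quad\text{on }\partial\D\setminus\{\pm1\}.
\end{equation}
Since $d(k)=d(1/k)$, the zeros of $d$ at $\pm1$ have order at least two. The additional condition is:
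\begin{enumerate}[$(i)$]
\setcounter{enumi}{7}
\item $d$ has no zeros on $\Gamma_1$, and its zeros at $\pm1$ have order exactly two.
\end{enumerate}

\subsection{The inverse problem}
Define $J$ on $\Gamma_2$, $\Gamma_3$, $\Gamma_8$, respectively, as
\begin{gather*}
(I-\sigma_{32}e_{23})(I+\sigma_{23}e_{32}),\qquad
(I+\rho_{13}e_{13})(I-\rho_{31}e_{31}),\\
\begin{pmatrix}1&\rho_{12}&\rho_{13}\\0&1&0\\0&-\sigma_{23}&1\end{pmatrix}
\begin{pmatrix}1&0&0\\ \sigma_{12}&1&-\rho_{23}\\ \sigma_{13}&0&1\end{pmatrix},
\end{gather*}
and elsewhere by $J(\omega k)_{jl}=J(k)_{j+1,l+1}$, with indices mod $3$. Multiplying out shows that $e^{\Theta}Je^{-\Theta}$ is the jump matrix of \cite{CL}. Let $\hat\sZ$ be the orbit of $\sZ\cup\bar\sZ$ under the maps $k\mapsto\omega^jk^{\pm1}$. The following is \cite[RH problem 2.4]{CL}.

\begin{RHproblem}\label{RH}
Find a $1\times3$ vector $n(x,t,k)$ such that, with $\Psi=ne^{\Theta}$:
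\begin{enumerate}[$(a)$]
\item $n$ is analytic in $\C\setminus(\Gamma\cup\hat\sZ)$.
\item Away from $0$ and the vertices, $n$ has continuous boundary values on $\Gamma$ from the left $(+)$ and the right $(-)$, and $\Psi_+=\Psi_-J$.
\item $n$ is bounded near $0$ and the vertices.
\item $n$ is equivariant.
\item $n=(1,1,1)+O(k^{-1})$ as $k\to\infty$.
\item For $k_0\in\sZ$,
\begin{align*}
&\res_{k_0}\Psi_3=c_{k_0}\Psi_1(k_0),\quad
\res_{\bar k_0}\Psi_2=\frac{(\bar k_0^2-1)\bar c_{k_0}}{\omega^2(\omega^2-\bar k_0^2)}\Psi_3(\bar k_0)&&\text{if }k_0\notin\R,\\
&\res_{k_0}\Psi_2=c_{k_0}\Psi_1(k_0)&&\text{if }k_0\in\R.
\end{align*}
In each case the entry on the left has at most a simple pole and the other two are analytic. The conditions at the remaining points of $\hat\sZ$ follow from $(d)$.
\end{enumerate}
\end{RHproblem}

\subsubsection{Statement of the theorem}
Let $T$ be the supremum of all $t\ge0$ for which $e^{|k|^2t/4}r_1(1/k)$ and its derivatives decay rapidly as $\Gamma_1\ni k\to\infty$. As in \cite{CL}, we take $T\in(0,\infty]$.

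\begin{theorem}[Inverse scattering]\label{mainth}
Let the scattering data satisfy $(i)$--$(vii)$.
\begin{enumerate}[$(a)$]
\item RH problem \ref{RH} has a unique solution for every $(x,t)\in\R\times[0,T)$. The limit $n_3^{(1)}=\lim_{k\to\infty}k(n_3-1)$ exists and is smooth in $(x,t)$. The functions
\[
u=-i\sqrt3\,\partial_xn_3^{(1)},\qquad v=-i\sqrt3\,\partial_tn_3^{(1)}
\]
are real and solve \eqref{sys}. With all their derivatives, they decay rapidly as $x\to+\infty$, locally uniformly in $t$.
\item If $(viii)$ holds, then $\{u,v\}$ is a Schwartz class solution on $\R\times[0,T)$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Necessity of $(viii)$]\label{necprop}
If $u(\cdot,0)$ and $v(\cdot,0)$ in Theorem \ref{mainth} are Schwartz functions, then $(viii)$ holds. There are data with $\sZ=\emptyset$ and $T=\infty$ which satisfy $(i)$--$(vii)$ but not $(viii)$.
\end{proposition}

\begin{remark}\upshape
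For the data of \cite[Theorem 2.3]{CL}, $r_1(k)=s_{12}/s_{11}$ and $r_1(1/k)=s_{21}/s_{22}$, where $s$ is the scattering matrix. Hence $d=s^A_{33}/(s_{11}s_{22})$, where $s^A$ is the cofactor matrix. By \cite[Assumptions 2.1 and 2.2]{CL}, these three functions have no zeros on $\Gamma_1$, and at $\pm1$ both $s_{11}$ and $s_{22}$ have simple poles while $s^A_{33}$ has a finite nonzero limit. So $(viii)$ holds, and Theorem \ref{mainth} supplies what \cite{CL} needs for the initial value problem.
\end{remark}

\section{The inverse problem}\label{invsec}

\subsection{Factorization of the jump matrix}
Put $\rho_{jj}=\sigma_{jj}=1$, so that $\rho$ and $\sigma$ become matrices, and let $f_j=(\rho\sigma^T)_{jj}$. For $j\ne l$, let $R_{jl}$ be the relation $(\rho\sigma^T)_{jl}=0$. The first formula in \eqref{rel} is $R_{12}$, so all six relations hold on $\partial\D$. Eliminating $\sigma_{ca}$, $\rho_{cb}$, and $\sigma_{ba}$ by means of $R_{ac}$, $R_{cb}$, and $R_{ab}$ gives
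\begin{equation}\label{fid}
f_c=1+\rho_{ca}\sigma_{ca}+\rho_{cb}\sigma_{cb}=d_{ac}(1-\sigma_{bc}\sigma_{cb}).
\end{equation}

\begin{lemma}\label{poslem}
On $\partial\D$ we have $f_c=d_{ac}\overline{d_{bc}}=F(p_c)$, where $F>0$ on $[-1,1]\setminus\{\pm\frac12\}$. The zero of $F$ at $\mp\frac12$ has the same order as the zero of $d$ at $\pm1$.
\end{lemma}
\begin{proof}
By $(v)$ and \eqref{fid}, $f_c$ is real and equals $d_{ac}\overline{d_{bc}}$. It is symmetric in $a,b$, so it is a continuous function of $p_c$. By \eqref{dcirc}, it vanishes only when $p_c$ is a double root, that is, $p_c=\pm\frac12$, and then just one factor vanishes. If $p_c=\pm1$, then $p_a=p_b$ and $f_c=|d_{ac}|^2$. Hence $F>0$ for $|p|>\frac12$. Each $p\in(-\frac12,\frac12)$ has its two companion roots in that range, and $f_1f_2f_3=|d_{12}d_{23}d_{31}|^2$. So $F(p)>0$ as well.
\end{proof}

On $\partial D_n$, with ordering $abc$, we want to use the matrix
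\begin{equation}\label{W}
W=W^{abc}=(I+\sigma_{ca}e_{ac}+\sigma_{cb}e_{bc})(I-\rho_{ab}e_{ab}).
\end{equation}
Wherever $R_{ac}$ holds,
\begin{equation}\label{Winv}
(W^{abc})^{-1}=(I-\sigma_{cb}e_{bc})(I+\rho_{ab}e_{ab}+\rho_{ac}e_{ac}).
\end{equation}
On the rays, some of these entries still have to be defined.

\begin{lemma}\label{faclem}
The functions $r_1$ and $r_2$ extend smoothly to all rays and to $\Gamma_5\cup\Gamma_6$, respectively, so that $R_{ac}$ and $R_{bc}$ hold on each $\partial D_n$. Then $W_+=W_-J$ on $\Gamma$. The new pieces vanish near $0$ and $\infty$, except that $r_1(k)=-r_2(1/k)$ there on $\Gamma_4$. Under $(viii)$ we can also arrange that $d_{ab}f_c\neq0$ on the rays of $\partial D_n$.
\end{lemma}
\begin{proof}
By equivariance, we need $R_{12}$ on $\Gamma_2\cup\Gamma_3\cup\Gamma_4$, that is,
\begin{equation}\label{R12}
r_1(k)+r_2(1/k)+r_1(\omega/k)r_2(\omega k)=0 .
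\end{equation}
Choose $r_1$ on $\Gamma_2\cup\Gamma_5\cup\Gamma_6$ and $r_2$ on $\Gamma_5$ freely, vanishing near $0$ and $\infty$, with the Taylor series at the vertices prescribed by the circle. Then \eqref{R12} on $\Gamma_2$, $\Gamma_3$, $\Gamma_4$ defines, in turn, $r_2$ on $\Gamma_6$, $r_1$ on $\Gamma_3$, and $r_1$ on $\Gamma_4$. These have the correct Taylor series because \eqref{R12} holds on the circle.

By \eqref{W} and \eqref{Winv}, the three formulas defining $J$ are $(W^{123})^{-1}W^{132}$, $(W^{132})^{-1}W^{312}$, and $(W^{132})^{-1}W^{231}$. Rotation by $\omega$ gives the rest of $\Gamma$.

For the last claim take $abc=132$. On $\Gamma_2$, $d_{13}$ is a polynomial in two of the free functions, and on $\Gamma_3$, $f_2$ is a polynomial in four others. These polynomials are nonzero at the vertices and equal $1$ when the free functions vanish. The complement of a complex hypersurface is connected, so the free functions can be chosen to avoid their zeros. On $\Gamma_3$, $d_{13}\ne0$ by $(viii)$. On $\Gamma_2$, \eqref{fid} gives $f_2=d_{13}(\omega/k)(1-\sigma_{23}\sigma_{32})$, which is nonzero by $(v)$ and $(viii)$.
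\end{proof}

\subsection{The $n\to\psi$ transformation}
Equivariance means that $n_j=m(p_j)$ for one function $m$. Put $\psi=me^{i\phi}$, so that $\Psi_j=\psi(p_j)$. Since $n_3$ has no jump on $\Gamma_1\cup\Gamma_4$, the function $\psi$ jumps only across
\[
\Sigma=[-1,1]\cup\{\tfrac43(\re p)^2-4(\im p)^2=1\}.
\]
The hyperbola has four \emph{arms}, which start at $\pm\sqrt3/2$. Let $U$ and $U^*$ be the components of $\C\setminus\Sigma$ containing $i$ and $-i$, and let $M$ be the union of the other two. In the ordering $abc$ we have $p_a\in U$, $p_b\in M$, and $p_c\in U^*$.

For $p$ on an arm, $q=-\bar p$ satisfies $\lambda(q)=\lambda(p)$. Write $\psi$ for boundary values from $U\cup U^*$ and $\psi^M$ for those from $M$. The third columns of the jump relations on $\Gamma_3$ and $\Gamma_2$ read
\begin{equation}\label{arms}
\psi(p)-\psi^M(p)=\begin{cases}\rho(q,p)\psi(q),&\im p>0,\\ \sigma(p,q)\psi^M(q),&\im p<0.\end{cases}
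\end{equation}
Each residue condition has the form
\begin{equation}\label{res}
\res_{q_*}\psi=\gamma\,\psi(p_*),\qquad \lambda(p_*)=\lambda(q_*),\quad \im p_*>\im q_*,
\end{equation}
and we record it as a triple $(p_*,q_*,\gamma)$. Multiplying the constants in $(f)$ by $dp_j/dk$, we find, with $p_*=p_1(k_0)$:
\begin{enumerate}[$-$]
\item a nonreal $k_0\in\sZ$ gives the triples $(p_*,q_*,\gamma)$ and $(\bar q_*,\bar p_*,-\bar\gamma)$, where $q_*=p_3(k_0)$ and $\gamma=\frac12(1-k_0^{-2})c_{k_0}$; here $\im q_*>0$ by $(vi)$;
\item a real $k_0\in\sZ$ gives $(p_*,\bar p_*,\gamma)$, where $\gamma=\frac12(\omega^2-\omega k_0^{-2})c_{k_0}$; here $i\gamma\ge0$ by $(vii)$.
\end{enumerate}

Call $\psi$ \emph{admissible} if it satisfies all conditions of RH problem \ref{RH} except those at $k=0,\infty$. This notion does not involve $(x,t)$, and it is preserved under multiplication by $\lambda(p)$.

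\subsection{A vanishing lemma}

\begin{lemma}\label{vanlem}
Let $\psi=me^{i\phi}$ be admissible. If $m=O(p^{-1})$ as $p\to\infty$, then $\psi=0$. If $m=1+m_1p^{-1}+O(p^{-2})$, then $\re m_1=0$.
\end{lemma}
\begin{proof}
Let $g(p)=\psi(p)\overline{\psi(\bar p)}=m(p)\overline{m(\bar p)}$. We apply the residue theorem to $g$ on the three pieces of a large upper half-disk $\{|p|<R,\ \im p>0\}\setminus\Sigma$.

\emph{The arms.} By \eqref{arms} and $(v)$,
\[
\frac{g(p)-g^M(p)}{\lambda'(p)}
=\frac{\rho(p,q)}{\lambda'(q)}\psi(p)\overline{\psi^M(\bar q)}
+\frac{\rho(q,p)}{\lambda'(p)}\psi(q)\overline{\psi^M(\bar p)} ,
\]
which is symmetric in $p$ and $q$. Both upper arms are parametrized by $\lambda\in i\R_+$, and $\partial U$ runs along them in opposite directions. So their contributions cancel.

\emph{The poles.} For nonreal $k_0$, the residues of $g$ at $q_*$ and $p_*$ are $\pm\gamma\psi(p_*)\overline{\psi(\bar q_*)}$, and they cancel. For real $k_0$, $-2\pi i\res_{p_*}g=2\pi i\gamma|\psi(p_*)|^2\ge0$.

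\emph{The segment.} Let $0<|\lambda|<1$ be real and put $w_j=1/\lambda'(p_j)$. If $abc$ is the ordering at $\lambda+i0$, then $w_a,w_b>0>w_c$, and the ordering at $\lambda-i0$ is $cba$. By Lemma \ref{faclem}, the boundary values from these two sides are $\Psi=\Phi W^{abc}$ and $\Psi'=\Phi W^{cba}$ for one row vector $\Phi$. Changing variables gives $\int_{-1}^1g(p+i0)\,dp=\int_{-1}^1Q\,d\lambda$, where
\[
Q=w_a\Psi_a\overline{\Psi_a'}+w_b\Psi_b\overline{\Psi_b'}-w_c\Psi_c'\overline{\Psi_c}.
\]
Property $(v)$ says that $w_j\sigma_{jl}=w_l\overline{\rho_{jl}}$. With $\Omega=\diag(w_j)$ and $\dagger$ the conjugate transpose, it turns \eqref{Winv} into $(W^{abc})^{-1}=\Omega(W^{cba})^\dagger\Omega^{-1}$. Hence $\sum_jw_j\Psi_j\overline{\Psi_j'}=\sum_jw_j|\Phi_j|^2$. Since $\Psi_c'=\Phi_c$ and $\Psi_c=\Phi_c+\sigma_{ca}\Phi_a+\sigma_{cb}\Phi_b$, completing squares gives
\begin{align*}
Q&=\sum_jw_j|\Phi_j|^2-2w_c\re(\Psi_c\overline{\Phi_c})\\
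&=w_a|\Phi_a-\rho_{ca}\Phi_c|^2+w_b|\Phi_b-\rho_{cb}\Phi_c|^2+|w_c|f_c|\Phi_c|^2 .
\end{align*}
This is positive definite by Lemma \ref{poslem}.

Altogether, with $C_R$ the upper semicircle,
\begin{equation}\label{energy}
\int_{1<|p|<R}|\psi|^2dp+\int_{-1}^1Q\,d\lambda+2\pi\sum_{k_0\in\sZ\cap\R}i\gamma|\psi(p_*)|^2+\int_{C_R}g\,dp=0,
\end{equation}
and the first three terms are nonnegative. If $m=O(p^{-1})$, the last term tends to $0$, so the others vanish. Then $\psi$ has zero boundary values on an interval bordering each component of $\C\setminus\Sigma$, and $\psi=0$. In the second case, the last term is $-2R+2\pi i\re m_1+o(1)$, and we take imaginary parts.
\end{proof}

\subsection{A $\bar\partial$-problem}\label{dbarsec}
The next construction will be used once for each end of the line. Fix $\tau<T$ and $\epsilon\in\{1,-1\}$. Suppose we are given an equivariant matrix $V$ on the boundaries $\partial D_n$ such that:
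\begin{enumerate}[(V1)]
\item $V_{jj}=1$, and $V_{jl}=0$ on $\partial D_n$ if $\epsilon\im(p_j-p_l)<0$ in $D_n$;
\item $\im(p_j-p_l)$ is bounded on the support of $V_{jl}$;
\item at $x=0$, $e^\Theta Ve^{-\Theta}-I$ is smooth on $[0,\tau]\times\partial D_2$ and flat at $k=0,\infty$.
\end{enumerate}
Suppose we are also given finitely many triples $(p_*,q_*,\gamma)$ with $\epsilon\im(p_*-q_*)>0$, where the pairs $(p_*,q_*)$ are roots at distinct points of $D_2$.

At $x=0$, take Whitney extensions into $D_2$ of the nontrivial entries of $e^\Theta Ve^{-\Theta}$. Using cutoffs, keep (V2) true, and make the matrix equal to
\[
I+\frac{\gamma\,e^{i\phi(p_j)-i\phi(p_l)}}{p_l-q_*}\,e_{jl}
\]
near each point where $(p_j,p_l)=(p_*,q_*)$. Conjugate by $e^{\Theta(x,0)}$ and extend by equivariance. The result $\mathcal V(x,t,k)$ is unipotent and has the boundary values $e^\Theta Ve^{-\Theta}$. Moreover, $\mathcal V-I$ and its $(x,t)$-derivatives decay rapidly as $k\to\infty$.

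For a function $\mu(p)$, write $\vec\mu=(\mu(p_1),\mu(p_2),\mu(p_3))$ and
\[
(A\mu)(p_l)=\sum_jA_{jl}\,\mu(p_j),\qquad
A_{jl}=-\frac{(\bar\partial\mathcal V\,\mathcal V^{-1})_{jl}}{\overline{dp_l/dk}},
\]
with $A=0$ near the poles. By construction, $\vec\mu\,\mathcal V$ is analytic in the $D_n$ apart from the poles, and obeys the residue conditions of the triples, exactly when $\partial\mu/\partial\bar p=A\mu$ off the image of $\Gamma$. If $\mu$ is continuous, then $\vec\mu\,\mathcal Ve^\Theta$ has the jump $V_-^{-1}V_+$. Set
\[
(K\mu)(p)=\frac1\pi\int_\C\frac{(A\mu)(\zeta)}{p-\zeta}\,d^2\zeta,\qquad\text{so that }\ \frac{\partial K\mu}{\partial\bar p}=A\mu .
\]

\begin{lemma}\label{dbarlem}
The operator $K$ is compact on the space of bounded continuous functions on $\C$, and it is smooth in $(x,t)\in\R\times[0,\tau]$. The function $K\mu$ has an expansion in powers of $p^{-1}$ at infinity. If $\mu=1+K\mu$ for large $\epsilon x$, then $\mu-1$ and the coefficient $\mu_1$ of $p^{-1}$ decay rapidly as $\epsilon x\to+\infty$, with all $(x,t)$-derivatives, uniformly in $t$ and $p$.
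\end{lemma}
\begin{proof}
Let $\eta$ be the spherical distance from $k$ to $\Gamma$. We have $|p_j|\lesssim\eta^{-1}$ and
\[
A_{jl}(x,t,k)=A_{jl}(0,t,k)\,e^{ix(p_j-p_l)/\sqrt3}.
\]
The first factor and its $t$-derivatives are $O(\eta^N)$ for every $N$. Since $\im(p_1-p_2)=\frac{\sqrt3}2(1-|k|^{-2})\re k$, conditions (V1) and (V2) give $\eta^2\lesssim\epsilon\im(p_j-p_l)\lesssim1$ on the support of $A_{jl}$. Therefore, on any half-line $\epsilon x\ge-x_0$, the function $A_{jl}$ and each of its $(x,t)$-derivatives is
\[
O\big((1+|p_l|)^{-N}(1+|x|)^{-N}\big)\qquad\text{for every }N.
\]
So $K$ maps the unit ball to an equicontinuous family which is uniformly $O(p^{-1})$, and it is compact. Expanding the kernel gives the coefficients $\frac1\pi\int\zeta^{j-1}A\mu\,d^2\zeta$. The last claim follows from the Neumann series.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}$(a)$}
Uniqueness follows from Lemma \ref{vanlem}. For existence, apply Section \ref{dbarsec} with $\epsilon=1$, $V=W$, and the triples \eqref{res}. On $\partial D_2$ the nontrivial entries are $-\rho_{13}$, $\sigma_{21}$, $\sigma_{23}$, which avoid the poles of $r_2$. Near $0$ and $\infty$, only $W_{13}$ on $\Gamma_3$ and $W_{32}$ on $\Gamma_2$ survive, which gives (V2). Up to sign and a permutation of the roots, the corresponding entries of $e^\Theta We^{-\Theta}$ at $x=0$ are
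\begin{equation}\label{tails}
r_1(k)e^{t(k^2-k^{-2})/4}\ \text{ on }\Gamma_1,\qquad r_2(1/k)e^{t(k^2-k^{-2})/4}\ \text{ on }\Gamma_4.
\end{equation}
These are flat at $\infty$ by $(iii)$ and $(v)$, and flat at $0$ by $(v)$ and $\tau<T$. So (V3) holds.

If $\mu=K\mu$, then $\vec\mu\,\mathcal V$ defines an admissible $\psi$ with $m=O(p^{-1})$, and so $\mu=0$ by Lemma \ref{vanlem}. By the Fredholm alternative, $\mu=(I-K)^{-1}1$ exists, and it is smooth in $(x,t)$. Then $n=\vec\mu\,\mathcal V$ solves RH problem \ref{RH}, and
\[
m=1+m_1p^{-1}+m_2p^{-2}+O(p^{-3}),
\]
where the expansion may be differentiated in $x$ and $t$. Here $m_1=\mu_1$ and $n_3^{(1)}=2m_1$. With $\sD=-i\sqrt3\,\partial_x$ and $\sE=-i\sqrt3\,\partial_t$, we thus have $u=2\sD m_1$ and $v=2\sE m_1$. These functions are real by Lemma \ref{vanlem}, they decay at $+\infty$ by Lemma \ref{dbarlem}, and $u_t=v_x$.

The $(x,t)$-derivatives of $\psi$ are admissible, and $\sD,\sE$ act on $m$ as $\sD+p$, $\sE+p^2$. Hence $(\sE-\sD^2+u)\psi=e^{i\phi}O(p^{-1})$, and this function vanishes by Lemma \ref{vanlem}. Its coefficient of $p^{-1}$ gives
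\begin{equation}\label{m2}
2\sD m_2=\sE m_1-\sD^2m_1+um_1 .
\end{equation}
Let $L=4\sD^3-(3+6u)\sD-3(\sD u)-3v$. Then
\begin{multline*}
e^{-i\phi}(L-\lambda)\psi=(12\sD m_1-6u)p\\
+12\sD m_2+12\sD^2m_1-6um_1-3\sD u-3v+O(p^{-1}).
\end{multline*}
By \eqref{m2} this is $O(p^{-1})$, so $L\psi=\lambda\psi$. Consequently the commutator $[\sE-\sD^2+u,L]$ annihilates $\psi$. Since $\sE u=\sD v$, this commutator is multiplication by
\[
-3\sE v-\sD^3u+(3+6u)\sD u=3i\sqrt3\,(v_t-u_x-2uu_x-u_{xxx}).
\]
As $\psi\ne0$ for large $p$, \eqref{sys} follows. Since $\tau<T$ was arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{mainth}$(b)$}
We divide $\psi$ by a scalar function which reverses the triangularity, and then apply Section \ref{dbarsec} with $\epsilon=-1$.

\subsubsection*{The scalar function}
On $\partial D_n$, with ordering $abc$, let $S=\rho W$. By \eqref{W}, $R_{ac}$, and $R_{bc}$,
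\[
S_{ab}=S_{ac}=S_{bc}=0,\qquad (S_{aa},S_{bb},S_{cc})=(1,d_{ab},f_c).
\]
Using Whitney extensions from $\partial D_2$, define $\Delta(p_j)=S_{jj}$ near the image $\Sigma'=\Sigma\cup i\R$ of $\Gamma$. This function jumps only on $\Sigma$. By Lemmas \ref{poslem} and \ref{faclem} and $(viii)$, it is nonzero near $\Sigma'$, except that $|\Delta|\asymp|p\mp\frac12|^2$ as $p\to\pm\frac12$ in $U^*$.

Orient $[-1,1]$ to the right and the arms away from $\R$, and let $h=\Delta_+/\Delta_-$.
\begin{enumerate}[$-$]
\item For real $|p|<\sqrt3/2$, $h=1/F$.
\item For real $\sqrt3/2<|p|<1$, $h=d_{ab}/d_{cb}=f_b/|d_{cb}|^2>0$, and $h\to1$ at $\pm1$.
\item On the upper arms, $\Delta^M/\Delta=1-\rho(p,q)\rho(q,p)$. On the lower arms, \eqref{fid} gives $\Delta/\Delta^M=1-\sigma(p,q)\sigma(q,p)$. So $h(\bar p)=\overline{h(p)}$ by $(v)$.
\end{enumerate}
Take $\log h$ real on $[-1,1]$, and continuous and vanishing at infinity on each arm. Put
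\[
\delta(p)=\prod\frac{p-p_*}{p-q_*}\;\exp\Big(\frac1{2\pi i}\int_\Sigma\frac{\log h(\zeta)}{\zeta-p}\,d\zeta\Big),
\]
where the product is over the triples \eqref{res} with $\gamma\ne0$.

A Cauchy integral with piecewise H\"older density is bounded near a junction or an endpoint if the signed sum of the limits of the density there is zero \cite[\S8]{G}. This is the case at $\pm1$. At $\pm\sqrt3/2$, the sum lies in $2\pi i\mathbb Z$ because $h=\Delta_+/\Delta_-$, and it is real by the symmetry of $h$. So it is zero. Near $\pm\frac12$, $\log h+2\log|p\mp\frac12|$ is smooth, and $-2\log|p\mp\frac12|$ is the jump of the function equal to $-\log(p\mp\frac12)$ above $\R$ and $\log(p\mp\frac12)$ below.

It follows that $\alpha=\delta/\Delta$ has no jump. Moreover, $|\alpha|\asymp1$ near $\Sigma'$, except that $|\alpha|\asymp|p\mp\frac12|^{-1}$ near $\pm\frac12$. The function $\bar\partial\Delta/\Delta$ is flat on $\Sigma'$, hence smooth across it. Locally it equals $\bar\partial\varphi$ with $\varphi$ smooth, and then $\alpha e^\varphi$ is meromorphic. Thus $\alpha$ is smooth and nonzero on $\Sigma'$, including $\infty$, except for simple poles at $\pm\frac12$.

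\subsubsection*{The reversed problem}
Write $\alpha_j=\alpha(p_j)$ and $\delta_j=\delta(p_j)$, and let
\[
V=\diag(\alpha_j)\,S\,\diag(\delta_j)^{-1}.
\]
It satisfies (V1) with $\epsilon=-1$. On $\partial D_2$ its nontrivial entries are
\[
V_{21}=\frac{\alpha_2}{\alpha_1}\rho_{21},\qquad V_{31}=\frac{\alpha_3}{\alpha_1}\rho_{31},\qquad
V_{23}=\frac{\alpha_2}{\alpha_3}\,\frac{\rho_{23}-\rho_{21}\rho_{13}}{d_{13}} .
\]
At $k=\pm1$, $\alpha_1$ and $\alpha_2$ have simple poles, while $\rho_{21}=1$ and $\rho_{23}=\rho_{13}$. So these entries are smooth. Near $0$ and $\infty$, only $V_{31}$ on $\Gamma_3$ and $V_{23}$ on $\Gamma_2$ survive, and they give smooth multiples of \eqref{tails}. Hence (V2) and (V3) hold.

Since $S_+=S_-J$, the row vector of $\psi/\delta$ has the jump $V_-^{-1}V_+$. Dividing by $\delta$ also turns each triple $(p_*,q_*,\gamma)$ with $\gamma\neq0$ into $(q_*,p_*,\gamma')$, where $\gamma'=(\res_{q_*}\delta)/(\gamma\delta'(p_*))$. Let $\mathcal V$, $A$, $K$ now be built from $V$ and these triples, and define $\nu$ by
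\[
\vec\nu=n\,\diag(\delta_j)^{-1}\,\mathcal V^{-1}.
\]
Then $\nu\to1$ at infinity, $\nu$ is continuous except possibly at $\pm\frac12$ and $\pm1$, and $\bar\partial\nu=A\nu$ off $\Sigma'$.

As $k\to\pm1$ in $D_2$, the only unbounded factor in $\vec\nu$ is $1/\delta_2=O(|k\mp1|^{-1})$. It multiplies $n_2$, which tends to
\[
\mu(p_2)+r_2(\pm1)\mu(p_1)+r_2(\pm\omega)e^{i\phi(p_3)-i\phi(p_2)}\mu(p_3)=0
\]
by $(ii)$ and $p_1=p_2$. Hence $\nu=o(|p-p'|^{-1})$ at each of the four exceptional points $p'$, and $A\nu$ is bounded because $A$ is flat there. By the theorems of Morera and Riemann, $\nu-K\nu$ is entire, so $\nu=1+K\nu$.

Finally, $\delta$ does not depend on $(x,t)$, so $\nu_1-m_1$ is constant. Thus $u=2\sD\nu_1$ and $v=2\sE\nu_1$, and Lemma \ref{dbarlem} gives the rapid decay as $x\to-\infty$. \qed

\appendix
\section{Necessity of condition $(viii)$}

We prove Proposition \ref{necprop}. Set $t=0$ and assume that $u$ and $v$ are Schwartz functions. Let $\mu$ and $\mathcal V$ be as in the proof of Theorem \ref{mainth}$(a)$, and let $\Phi=\vec\mu\,e^\Theta$. Then $\Psi=\Phi\,\mathcal V(0,0,k)$, so the $\Phi_j$ solve $Ly=\lambda y$. By Lemma \ref{dbarlem}, $\sD^l\Phi_j=(p_j^l+o(1))e^{i\phi(p_j)}$ as $x\to+\infty$. Hence the $\Psi_j$ are linearly independent whenever the roots are distinct.

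\subsection{Behavior at $-\infty$}
Let $p_0\in U^*$ lie off the images of $\Gamma$ and $\hat\sZ$ and have both companion roots in the upper half-plane. Such points form a nonempty open set. Define
\[
\chi(x,p)=\frac{(b_0+b_1\sD+b_2\sD^2)\psi(x,p)}{\lambda(p)-\lambda(\bar p_0)},
\]
with $b_j(x)$ chosen so that the numerator is $\lambda'(\bar p_0)$ at $\bar p_0$ and $0$ at its two companions. (This is the Cauchy--Baker--Akhiezer kernel of \cite{GO}.) Then $\chi$ is admissible except for a simple pole at $\bar p_0$ with residue $1$, and $\chi e^{-i\phi}=\beta(x)p^{-1}+O(p^{-2})$. So $\sD\chi$ is admissible, and $\sD\chi=\beta\psi$ by Lemma \ref{vanlem}.

With this extra pole, the right side of \eqref{energy} becomes $2\pi i\res_{\bar p_0}g$. Applied to $\psi+z\chi$, the imaginary part of \eqref{energy} gives
\[
\re(z\beta)=\re\big(z\overline{\psi(p_0)}+|z|^2\overline{\chi(p_0)}\big)\qquad\text{for all }z\in\C,
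\]
so $\beta=\overline{\psi(p_0)}$. Applied to $\chi$, \eqref{energy} gives $G:=-i\chi(p_0)\ge0$. Since $\sqrt3\,G_x=|\psi(p_0)|^2$, we conclude that $\psi(\cdot,p_0)\in L^2(-\infty,0)$.

For $p\in\overline{U^*}$, let $Y(x,p)$ be the Jost solution of $Ly=\lambda(p)y$ with $Ye^{-i\phi}\to1$ as $x\to-\infty$. The function $Ye^{-i\phi}$ solves a Volterra equation whose kernel grows at most linearly, also when two roots coincide. So $Y$ and its $x$-derivatives are analytic in $U^*$ and continuous on $\overline{U^*}$. At $p_0$, Levinson's theorem \cite[Chapter 3]{CoL} gives a basis of solutions asymptotic to the $e^{i\phi(p_j)}$ at $-\infty$, and two of these grow. Hence the Wronskian of $\psi$ and $Y$ vanishes at $p_0$. By analytic continuation,
\[
\psi(x,p)=\xi(p)Y(x,p)
\]
for some function $\xi$ on $\overline{U^*}$ minus the poles.

\subsection{The zeros of $d$}
If $d$ vanishes on $\Gamma_1$, then $\sigma(p,q)\sigma(q,p)=1$ for some $p$ and $q=-\bar p$ on the lower arms. By \eqref{arms}, $\psi(\cdot,p)=\sigma(p,q)\psi(\cdot,q)$, and neither side vanishes identically. So $Y(\cdot,p)$ and $Y(\cdot,q)$ are proportional, contrary to their asymptotics.

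For real $\lambda$, the bracket
\[
[y,z]=4\big(\sD^2y\,\bar z+\sD y\,\overline{\sD z}+y\,\overline{\sD^2z}\big)-(3+6u)y\bar z
\]
of two solutions is independent of $x$. Let $p=p_c\in(-\frac12,\frac12)$. Evaluating at $\pm\infty$ gives $[\Phi_j,\Phi_j]=\lambda'(p_j)$, $[\Phi_j,\Phi_l]=0$ for $j\ne l$, and $[Y,Y]=\lambda'(p)$. Since $\xi Y=\Phi_c+\sigma_{ca}\Phi_a+\sigma_{cb}\Phi_b$, property $(v)$ yields
\[
|\xi|^2=F(p),\qquad \bar\xi\,[\Phi_c,Y]=\lambda'(p).
\]
Evaluating $[\Phi_c,Y]$ at $x=0$ shows that it is bounded as $p\to\pm\frac12$. So $F\gtrsim\lambda'(p)^2$, and by Lemma \ref{poslem} the zeros of $d$ at $\pm1$ have order two. This proves $(viii)$.

\subsection{An example}
Let $\ell_j=\lambda'(p_j)$ and take $r_1=i/(\ell_1+i)$ on $\partial\D$. Extend it smoothly to $\Gamma_1$ so that it vanishes near $0$ and $\infty$ and equals $1$ at $i/2$ and $-2i$. Define $r_2$ by $(v)$ and let $\sZ=\emptyset$. On $\partial\D$, the identity $\sum_j1/\ell_j=0$ gives
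\begin{gather*}
\rho_{12}+\sigma_{21}+\rho_{13}\sigma_{23}=\frac{1+\ell_2(\ell_1^{-1}+\ell_3^{-1})}{(\ell_1+i)(\ell_2-i)}=0,\\
d=-\frac{4(p_1-p_2)^2(\ell_3-i)}{(\ell_1+i)(\ell_2+i)} .
\end{gather*}
So \eqref{dcirc} holds, and $R_{21}$ and $R_{31}$ give the second formula in \eqref{rel}. Since $\ell_1=0$ at $k=\pm1$, we also have $r_1(\pm1)=1$, and the rest of $(ii)$ follows from $(v)$. Thus $(i)$--$(vii)$ hold and $T=\infty$, but $d(i/2)=0$. \qed

\end{document}
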